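\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usetikzlibrary{automata,positioning}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Spec}{\mathcal{S}}
\newcommand{\Queue}{\mathsf{Queue}}
\newcommand{\Stack}{\mathsf{Stack}}
\newcommand{\add}{\mathit{add}}
\newcommand{\rem}{\mathit{rem}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\Abad}{\A_{\mathrm{bad}}}
\newcommand{\Aempty}{\A_{\mathrm{empty}}}
\newcommand{\Aheavy}{\A_{\mathrm{heavy}}}
\newcommand{\Atrap}{\A_{\mathrm{trap}}}
\newcommand{\Aknot}{\A^{k}_{\mathrm{knot}}}

\title{On Deciding Sequential Consistency\\ for Queues and Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Sequential consistency is one of the oldest correctness criteria for concurrent
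objects, and it is undecidable even for finite-state implementations with a
fixed number of threads. The known decision procedures concern read/write
memories, and they restrict the ways in which operations may be reordered.

We show that for data-independent queues and stacks no such restriction is
needed, and no bound on the number of threads either. For implementations whose
executions are closed under prefixes, sequential consistency reduces to state
reachability, by means of an observer with four data values, one bit per thread,
and one counter. When threads are finite state, the problem is PSPACE-complete
for a bounded number of threads and Ackermann-complete for an unbounded number.
Prefix closure is used only for stacks with unboundedly many threads.
\end{abstract}

\section{Introduction}

A concurrent object is \emph{sequentially consistent}~\cite{Lamport} if the
operations of each execution can be arranged in a legal sequence which respects
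the order of each thread. In contrast to linearizability~\cite{HW}, the
arrangement may ignore real time. This freedom allows faster implementations of
memories, queues, and stacks~\cite{AW}, and it is invisible to clients whose
threads communicate only through the object~\cite{FORY}.

The same freedom makes verification hard. Alur, McMillan, and Peled~\cite{AMP}
proved that sequential consistency is undecidable for finite-state
implementations with a fixed number of threads. For other criteria, such
negative results have been overcome by fixing the data type and assuming
\emph{data independence}, meaning that the implementation moves values around
without inspecting them. Linearizability of queues and stacks~\cite{BEEH15} and
causal consistency of memories~\cite{BEGH} were reduced to reachability in this
way. To our knowledge, it has remained open whether sequential consistency of
data-independent queues or stacks is decidable, even for a bounded number of
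threads.

We answer this question positively for both objects, and we determine the
complexity. For queues the answer holds for any number of threads. For stacks it
holds for any number of threads if the executions are closed under prefixes, and
for a bounded number of threads otherwise.

The main obstacle is the absence of real time. A linearizability violation of a
queue either involves at most two values or forms a chain that an automaton can
follow from left to right. A minimal violation of sequential consistency can
involve arbitrarily many values and threads, and can run back and forth through
the execution. We describe violations by cycles in a graph whose edges follow
the threads and join the two operations on each value in both directions. For
queues, what matters is how often the cycle uses each direction. For stacks, a
general violation is a strongly connected subgraph, but we prove that a
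\emph{shortest} violation is always exhibited by a single cycle.

An observer with bounded memory cannot follow such a cycle, and ours does not
try to. It checks a \emph{circulation}. By data independence, we may replace
each value by the amount of flow that passes from its insertion to its removal.
Flow conservation then becomes a condition on each thread separately: the sum of
the values it has removed, minus the sum of the values it has added, is always
$0$ or $1$. The circulation may fall apart into many cycles, but one global
counter suffices to ensure that one of them is a violation.

For finite-state threads, the product with the observer is a vector addition
system, and the test on the counter is a reachability question. Conversely, we
encode reachability in vector addition systems into sequential consistency. The
counter is therefore unavoidable.

Our contributions are:
\begin{itemize}
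\item a sound and complete reduction from sequential consistency of queues and
  stacks to state reachability, which also applies to infinite-state
  implementations,
\item decidability and Ackermann-completeness for an unbounded number of
  finite-state threads (for stacks, under prefix closure), and
\item PSPACE-completeness for a bounded number of threads.
\end{itemize}

Section~\ref{sec:sc} defines the problem, and Section~\ref{sec:char}
characterizes its violations. Section~\ref{sec:red} gives the reduction, from
which Section~\ref{sec:dec} derives the complexity results. Proofs omitted from
these sections are given in the appendix.

\section{Sequential Consistency}
\label{sec:sc}

Let $\D$ be an infinite set of \emph{data values}, and let $\bot\notin\D$. An
\emph{event} is $\add(x)$ or $\rem(x)$ with $x\in\D$, or the \emph{empty remove}
$\rem(\bot)$. The specification $\Queue$ (resp., $\Stack$) consists of the event
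sequences that an initially empty FIFO (resp., LIFO) container can perform,
where $\rem(\bot)$ is possible exactly when the container is empty. Throughout,
$\Spec$ is one of these two specifications.

\begin{definition}
An \emph{execution} is a finite sequence of \emph{operations}, each labeled by a
thread and an event. An \emph{implementation} $\I$ is a set of executions. It is
\emph{prefix closed} if it contains all prefixes of its executions.
\end{definition}

Since real time plays no role, each method invocation is recorded once, at any
point between its call and its return. The definition covers two usual
conventions. In the first, an operation is recorded when it commits, and every
finite run yields an execution. The implementation is then prefix closed, a
property advocated in~\cite{BCH}. In the second, only runs without pending
invocations yield executions, and prefix closure may fail.

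\begin{definition}
A \emph{history} $h$ is a finite set of operations labeled by events, with a
strict partial order $<$. In the \emph{history of an execution}, $o<o'$ holds
when $o$ occurs before $o'$ in the same thread.
\end{definition}

\begin{definition}
A \emph{witness} of $h$ is a linear extension of $<$ whose events form a
sequence of $\Spec$. A history is \emph{consistent} if it has a witness. An
execution is consistent if its history is, and is a \emph{violation} otherwise.
An implementation is \emph{sequentially consistent} if it contains no violation.
\end{definition}

\begin{example}
\label{ex:run}
Suppose that two threads $p$ and $q$ perform
\[
  p:\ \add(y_0)\,\add(x_0)\,\add(y_1)\,\rem(y_0)
  \qquad
  q:\ \rem(x_0)\,\add(x_1)\,\rem(x_1).
\]
In a witness for $\Queue$, $\rem(y_0)$ would precede $\rem(x_0)$, so $y_1$ would
be added before $x_1$. But $x_1$ is removed and $y_1$ is not. This is a
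violation, and erasing any one of the four values makes it consistent.
\end{example}

An execution or history is \emph{differentiated} if it adds no value twice. A
\emph{renaming} is a function $r:\D\to\D$, not necessarily injective. It is
applied to an execution event by event, leaving $\bot$ unchanged. The following
notion comes from~\cite{Wolper,AHHJR}, and we use the formulation
of~\cite{BEEH15}.

\begin{definition}
An implementation $\I$ is \emph{data independent} if it is closed under
renamings and each of its executions is a renaming of a differentiated execution
of $\I$.
\end{definition}

\begin{lemma}
\label{lem:rename}
An execution is consistent if and only if it is a renaming of a differentiated
consistent execution.
\end{lemma}

\section{Characterizing Violations}
\label{sec:char}

A differentiated history is \emph{proper} if every removed value is also added,
and is removed only once. Differentiated consistent histories are proper. In a
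proper history, we write $\add(x)$ and $\rem(x)$ for the unique operations with
these events. An added value is \emph{matched} if it is removed, and
\emph{unmatched} otherwise.

\begin{definition}
The \emph{graph} $G(h)$ of a proper history $h$ has as nodes the operations of
$h$ and one more node $\top$. It has three kinds of edges, which may be
parallel:
\begin{itemize}
\item \emph{order edges} $o\to o'$ for $o<o'$, and $o\to\top$ for every
  operation $o$,
\item a \emph{forward edge} $\add(x)\to\rem(x)$ for every matched $x$,
\item a \emph{backward edge} $\rem(x)\to\add(x)$ for every matched $x$, and
  $\top\to\add(x)$ for every unmatched $x$.
\end{itemize}
\end{definition}

A \emph{cycle} is a nonempty closed walk, not necessarily simple. The strongly
connected components of $G(h)$ partition the operations, and we call the
restrictions of $h$ to the parts its \emph{blocks}. The two operations on a
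matched value lie in the same block, so blocks are proper.

\begin{lemma}
\label{lem:blocks}
Let $h$ be proper. If $h$ is consistent, then no empty remove lies on a cycle.
If all blocks of $h$ are consistent, then so is $h$.
\end{lemma}

A sequence is FIFO when it can be timed so that each value stays in the
container for exactly one time unit. A forward edge then gains one unit, a
backward edge loses at most one, and an order edge gains a positive amount. We
therefore call a cycle \emph{heavy} if it contains an order edge and has at
least as many forward as backward edges. The next lemma is a variant of a
criterion of Raad et al.~\cite{Raad}.

\begin{lemma}
\label{lem:queue}
A proper history is consistent for $\Queue$ if and only if no empty remove lies
on a cycle and there is no heavy cycle.
\end{lemma}

\begin{example}
The history of Example~\ref{ex:run} has a heavy cycle with two forward and two
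backward edges:
\begin{align*}
  \add(y_0)&\to\add(x_0)\to\rem(x_0)\to\add(x_1)\to\rem(x_1)\\
           &\to\top\to\add(y_1)\to\rem(y_0)\to\add(y_0).
\end{align*}
\end{example}

For stacks, let $h|X$ be the restriction of $h$ to the operations whose value
lies in a set $X$ of added values. It has no empty removes. A value $x\in X$ is
\emph{outermost} in $h|X$ if $\add(x)$ is minimal in $h|X$ and either
\begin{itemize}
\item $x$ is unmatched, or
\item all values of $X$ are matched and $\rem(x)$ is maximal in $h|X$.
\end{itemize}
Such a value can stay at the bottom of the stack while all other operations of
$h|X$ take place. A \emph{knot} is a nonempty set $X$ such that $h|X$ has a
single block and no outermost value.

\begin{lemma}
\label{lem:stack}
A proper history is consistent for $\Stack$ if and only if no empty remove lies
on a cycle and there is no knot.
\end{lemma}

These lemmas hold for arbitrary partial orders, and their proofs are effective.

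\begin{corollary}
\label{cor:test}
Consistency of a differentiated history for $\Queue$ or $\Stack$ can be decided
in polynomial time.
\end{corollary}

Knots are harder to observe than cycles. However, at the moment when an
execution first goes wrong, a single cycle is enough. A \emph{trap} is a cycle
which avoids $\top$ and passes through $\add(x)$ for some unmatched $x$.

\begin{lemma}
\label{lem:trap}
Let $\Spec=\Stack$, and let $e$ be an execution with a proper history $h$.
\begin{enumerate}
\item[(a)] If $h$ has a trap, then $e$ is a violation.
\item[(b)] If $h$ has a knot and all strict prefixes of $e$ are consistent, then
  $h$ has a trap.
\end{enumerate}
\end{lemma}

\section{Reducing Sequential Consistency to State Reachability}
\label{sec:red}

We now construct an observer $\A_\Spec$, depending neither on the implementation
nor on the number of threads, such that
\[
  \I\text{ is sequentially consistent}\iff \I\cap\A_\Spec=\emptyset .
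\]
We first express the existence of cycles by a condition on individual threads.
We then give one observer for each kind of violation. Finally, we treat stacks
which are not prefix closed.

\subsection{Cycles as Circulations}

Let $h$ be the history of an execution, and assume it is proper. For an
operation $o$, let $\nxt(o)$ be the next operation of its thread, or $\top$ if
there is none. We call the order edge $o\to\nxt(o)$ the \emph{thread edge} of
$o$. The graph $G_0(h)$ is obtained from $G(h)$ by deleting all other order
edges. Each deleted edge can be replaced by a path of thread edges.

A \emph{circulation} assigns a natural number to each edge so that inflow equals
outflow at every node. Every circulation is a sum of simple cycles. In
particular, an edge with positive flow lies on a cycle of edges with positive
flow.

\begin{definition}
Let $\varphi:\D\to\mathbb{Z}$. The \emph{effect} of $\rem(x)$ is $\varphi(x)$,
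that of $\add(x)$ is $-\varphi(x)$, and that of $\rem(\bot)$ is $0$. The
\emph{load} of an operation $o$ is the sum of the effects of the operations of
its thread up to and including $o$.
\end{definition}

\begin{lemma}
\label{lem:flow}
Let $h$ be the history of an execution, and assume it is proper.
\begin{enumerate}
\item[(a)] Given a circulation of $G_0(h)$, let $\varphi(x)$ be the flow on the
  forward edge of $x$ minus the flow on its backward edge, where a missing edge
  has flow $0$. Then the load of each operation is the flow on its thread edge.
\item[(b)] Given $\varphi$ for which all loads are nonnegative, $G(h)$ has a
  circulation in which each thread edge carries at least the load of its source,
  the forward edge of each matched $x$ carries $\max(\varphi(x),0)$, and the
  backward edge of each added $x$ carries $\max(-\varphi(x),0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
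(a) At every operation, the net inflow through forward and backward edges equals
the effect. So the flow on its thread edge is its effect plus the flow on the
thread edge of its predecessor, if there is one. The claim follows by induction
along the thread.

(b) Put the load of each operation on its thread edge, and the stated amounts on
the forward and backward edges. For each unmatched $x$ with $\varphi(x)>0$, put
$\varphi(x)$ more units on the order edge $\add(x)\to\top$, in place of the
missing forward edge. By the computation in (a), flow is conserved at every
operation. The net inflows of all nodes sum to zero, so it is conserved at
$\top$ too. \qed
\end{proof}

\subsection{An Observer for Each Kind of Violation}

We assume that $\D$ contains the integers and a symbol $*$. The observers of
this subsection read executions with values in $\{-1,0,1,*\}$. Loads are
computed by letting each integer stand for itself and $*$ stand for $0$. An
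execution is \emph{balanced} if all its loads are $0$ or $1$, which means that
each thread follows the automaton of Fig.~\ref{fig:thread}. Writing $\#a$ for
the number of operations with event $a$, we define four sets of executions:
\begin{align*}
\Abad:\quad & \#\add(1)\le 1 \text{ and } \#\rem(1)>\#\add(1);\\
\Aempty:\quad & \text{balanced, and some empty remove has load } 1;\\
\Aheavy:\quad & \text{balanced, } \#\rem(1)\ge 1, \text{ and }
                \#\rem(1)\ge\#\add(-1);\\
\Atrap:\quad & \text{balanced, some } \add(*) \text{ has load } 1,\ \#\rem(*)=0,\\
             & \text{and } \#\rem(-1)\ge\#\add(-1).
\end{align*}
Let $\A_\Queue=\Abad\cup\Aempty\cup\Aheavy$ and
$\A_\Stack=\Abad\cup\Aempty\cup\Atrap$. Each is recognized by an observer which
guesses one of the three sets and keeps one bit per thread, a constant number of
global bits, and one integer counter. The counter holds the difference between
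the two sides of the last inequality in $\Aheavy$ or $\Atrap$. It is read only
once, to check that it is nonnegative before entering an error state.

\begin{figure}[t]
\centering
\begin{tikzpicture}[->,>=stealth]
\small
\node[state,initial,initial text=] (a) {$0$};
\node[state,right=4.2cm of a] (b) {$1$};
\path (a) edge[bend left=14] node[above] {$\add(-1),\ \rem(1)$} (b)
      (b) edge[bend left=14] node[below] {$\add(1),\ \rem(-1)$} (a)
      (a) edge[loop above] node {$Z$} (a)
      (b) edge[loop above] node {$Z$} (b);
\end{tikzpicture}
\caption{The automaton followed by each thread of a balanced execution. Its
state is the current load, and $Z$ stands for the events with argument $0$, $*$,
or $\bot$.}
\label{fig:thread}
\end{figure}

\begin{example}
In Example~\ref{ex:run}, rename $x_0,x_1$ to $1$ and $y_0,y_1$ to $-1$. The
loads are $1,0,1,0$ in thread $p$ and $1,0,1$ in thread $q$. Since
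$\#\rem(1)=\#\add(-1)=2$, the renamed execution belongs to $\Aheavy$.
\end{example}

The next two lemmas state that the observers raise no false alarm, and that they
detect each kind of cycle after a suitable renaming.

\begin{lemma}
\label{lem:sound}
Every execution of $\A_\Spec$ is a violation for $\Spec$.
\end{lemma}

\begin{lemma}
\label{lem:complete}
Let $e$ be a differentiated execution with history $h$. If $h$ is not proper,
then $e$ has a renaming in $\Abad$. If $h$ is proper and has a cycle through an
empty remove, a heavy cycle, or a trap, then $e$ has a renaming in $\Aempty$,
$\Aheavy$, or $\Atrap$, respectively.
\end{lemma}

\begin{theorem}
\label{thm:red}
Let $\I$ be a data-independent implementation. Suppose that $\Spec=\Queue$, or
that $\Spec=\Stack$ and $\I$ is prefix closed. Then $\I$ is sequentially
consistent if and only if $\I\cap\A_\Spec=\emptyset$.
\end{theorem}

\subsection{Stacks without Prefix Closure}

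Without prefix closure we have to observe knots themselves. With $k$ threads, a
knot can be covered by $k$ cycles, so larger flows suffice. We use the values
$-k,\dots,k$ together with a \emph{marked} copy of each negative one, which
stands for the same integer. Intuitively, a mark says that the value fails to be
outermost because of its remove rather than its add. Let $\Aknot$ be the set of
executions over these $3k+1$ values such that:
\begin{enumerate}
\item[(K1)] all loads lie in $\{0,\dots,k+1\}$, and some load is positive;
\item[(K2)] each add of an unmarked negative value directly follows, in its
  thread, an operation with positive load;
\item[(K3)] each remove of a marked value has positive load;
\item[(K4)] there are equally many adds and removes of marked values, and at
  most $k$ of each.
\end{enumerate}
For $k$ threads, this set is recognized by a finite automaton with
$2^{O(k\log (k+1))}$ states.

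\begin{theorem}
\label{thm:knot}
Let $\I$ be a data-independent implementation whose executions have at most $k$
threads. Then $\I$ is sequentially consistent for $\Stack$ if and only if
$\I\cap(\Abad\cup\Aempty\cup\Aknot)=\emptyset$.
\end{theorem}

\section{Decidability and Complexity of Sequential Consistency}
\label{sec:dec}

We apply the reduction to finite-state threads communicating through a finite
shared memory. A \emph{program} has finitely many shared and thread-local
variables, each either Boolean or a data variable over $\D\cup\{\bot\}$. Their
initial values are false and $\bot$. Local variables persist from one operation
to the next, so a thread may keep a private buffer.

All threads run the same finite set of atomic commands. A command has a guard,
which is a formula over the Boolean variables. It assigns such formulas to
Boolean variables, and it assigns data variables or $\bot$ to data variables. It
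may also record one operation of its thread. This is either $\add(x)$, for an
arbitrary $x\in\D$ which it stores in a data variable, or $\rem(x)$, where $x$
is the content of a data variable.

A formula over the local Boolean variables says when a thread is \emph{idle}.
The executions of the program are the sequences recorded by those finite runs,
of any finite number of threads, which end with all threads idle. We call the
program \emph{prefix closed} if this formula is $\mathit{true}$, in which case
its set of executions is prefix closed. Changing the values chosen by the adds
turns a run into a run with the same commands. Hence the executions form a
data-independent implementation, and so do those of runs with at most $k$
threads.

We rely on the following result. A \emph{vector addition system with states}
(VASS) is a finite automaton with counters over $\mathbb{N}$, in which each
transition increments or decrements one counter. Deciding whether
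$(q_f,\mathbf{0})$ is reachable from $(q_0,\mathbf{0})$ is
Ackermann-complete~\cite{LS,CO,Leroux}. The class Ackermann is closed under
complement and under primitive-recursive reductions~\cite{Schmitz}.

\begin{theorem}
\label{thm:complexity}
Sequential consistency of programs has the following complexity.
\begin{enumerate}
\item[(a)] With at most $k$ threads, for $k$ fixed or given in unary, it is
  PSPACE-complete for both $\Queue$ and $\Stack$.
\item[(b)] With unboundedly many threads, it is Ackermann-complete for $\Queue$,
  and for $\Stack$ on prefix-closed programs.
\end{enumerate}
All lower bounds hold for prefix-closed programs.
\end{theorem}

The lower bounds in (b) thus do not come from asking that all threads be idle.
They come from the consistency criterion itself. They also show that the counter
in Theorem~\ref{thm:red} is necessary. An observer with finitely many values,
finitely many local and global states, and a global error state would reduce the
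problem for prefix-closed programs to VASS coverability, and hence make it
elementary~\cite{Rackoff}.

\section{Related Work}

Sequential consistency of a single execution of a memory is
NP-complete~\cite{GK}, and that of a finite-state implementation is
undecidable~\cite{AMP}. Qadeer~\cite{Qadeer} decides it for data-independent
memories with finitely many processors when the writes to each location are
ordered as in real time. Bingham, Condon, and Hu~\cite{BCH} decide a stronger
criterion under a bound on the information kept about the past. Our results put
no condition on the witnesses. Sezgin~\cite{Sezgin} studies how little
synchronization sequentially consistent queues and stacks need, but not their
verification.

With unboundedly many threads, linearizability is undecidable for general
specifications~\cite{BEEH13}. Observers over a few data values were used to
prove it in~\cite{AHHJR}, and its violations for queues were described
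in~\cite{HSV}. Bouajjani, Emmi, Enea, and Hamza~\cite{BEEH15} reduce it to
coverability for several fixed types, and similar reductions exist for priority
queues~\cite{BEW} and causal consistency~\cite{BEGH}. We use two techniques
from~\cite{BEEH15}: describing a wrong empty remove by a cycle, and renaming all
values on an unbounded chain to one value. Their automata depend on the
real-time order being an interval order, which the order of threads is not.

Raad et al.~\cite{Raad} replace the total order in their strong queue
specification by the absence of cycles that follow equally many matching edges
in each direction. Lemma~\ref{lem:queue} rests on the same idea, and we prove it
in the form we need, using unit intervals in the manner of
Roberts~\cite{Roberts}. Lemma~\ref{lem:stack} extends to arbitrary partial
orders a recursion used for linearizability of stacks, which splits the history
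or deletes an extreme value~\cite{BEEH15,AGJKM}. Shi et al.~\cite{Shi} show that
testing a history with known matching is NP-complete for five unbounded FIFO
channels, whereas Corollary~\ref{cor:test} concerns one. Finally, certifying a
path by local degree conditions, while tolerating additional cycles, is a
classical device in finite model theory~\cite{AF}.

\section{Conclusion}

Sequential consistency of data-independent queues and stacks can be verified by
a reachability analysis, once data values are read as amounts of flow. For
finite-state threads this gives decision procedures with matching lower bounds.
One case is not settled here: stacks with unboundedly many threads whose
executions are not prefix closed. It is Ackermann-hard by
Theorem~\ref{thm:complexity}, but the flows in Theorem~\ref{thm:knot} grow with
the number of threads, and we do not know whether it is decidable.

\newpage
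\section{Appendix}

\subsection{Proofs of Sections~\ref{sec:sc} and~\ref{sec:char}}

\begin{proof}[of Lemma~\ref{lem:rename}]
$(\Leftarrow)$ Both specifications are closed under renamings, so a witness
remains a witness after renaming.

$(\Rightarrow)$ Run a witness on the container. Give each add a fresh value, and
give each nonempty remove the fresh value of the element it takes out. The same
order is a witness of the resulting differentiated execution, and mapping the
fresh values back yields the original one. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:blocks}]
We first note a property that is used again below.
\begin{quote}
\emph{Cut property.} If $u_1u_2$ is a witness of a proper history and the
container is empty after $u_1$, then no edge leads from $u_2$ or $\top$ into
$u_1$.
\end{quote}
Indeed, order edges and forward edges lead to later operations or to $\top$. A
backward edge into $\add(x)$ in $u_1$ starts at $\rem(x)$, which is in $u_1$.

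If $z$ is an empty remove of a consistent history, cut a witness just after $z$.
Every edge from $z$ leaves $u_1$, and no edge returns. So $z$ is on no cycle.

For the second claim, concatenate witnesses of the blocks in a topological order
of the components. The result extends $<$. The component of $\top$ comes last,
since every operation has an edge to $\top$, and it contains the adds of all
unmatched values. Thus every block but the last leaves the container empty, and
the concatenation is in $\Spec$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:queue}]
$(\Rightarrow)$ By Lemma~\ref{lem:blocks} it suffices to exclude heavy cycles.
We assign strictly increasing real times $\tau$ to the operations of a witness,
and finally to $\top$. We maintain the invariant that the latest time is less
than $\tau(\add(y))+1$ for every $y$ currently in the queue.

For an operation $\rem(x)$ with $x\ne\bot$, set $\tau(\rem(x))=\tau(\add(x))+1$.
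This exceeds the latest time by the invariant. It preserves the invariant,
because the remaining values were added after $x$. For any other node, choose a
time above the latest one and close enough to it to preserve the invariant.

Now $\tau$ increases strictly along order edges, increases by $1$ along forward
edges, and decreases by at most $1$ along backward edges. For the edges leaving
$\top$, this is the invariant. The total change of $\tau$ along a heavy cycle
would be positive, which is impossible.

$(\Leftarrow)$ By Lemma~\ref{lem:blocks} it suffices to treat one block $b$. A
block containing an empty remove consists of that operation alone, and is
consistent. Assume then that $b$ has no empty remove. The graph $G(b)$ is a
subgraph of $G(h)$, so it has no heavy cycle. Let $N$ be its number of nodes.
Give weight $1$ to forward edges, $-1$ to backward edges, and $1/N$ to order
edges.

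A simple cycle without order edges consists of the two edges of one matched
value, and has weight $0$. Any other simple cycle has more backward than forward
edges and at most $N$ order edges, so its weight is at most $0$. Hence the
maximum weight $\tau(v)$ of a walk ending in $v$ is finite, and
$\tau(v')\ge\tau(v)+w$ for every edge $v\to v'$ of weight $w$. In particular
$\tau(\rem(x))=\tau(\add(x))+1$ for matched $x$.

Sort the operations by $\tau$, breaking ties by a fixed total order on their
values. This extends $<$. Matched values are added and removed in the same
order, and each is added before it is removed. For unmatched $y$ and matched
$x$,
\[
  \tau(\add(y))\ge\tau(\top)-1>\tau(\rem(x))-1=\tau(\add(x)),
\]
so unmatched values are added after all matched ones. The sequence is therefore
in $\Queue$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:stack}]
$(\Rightarrow)$ By Lemma~\ref{lem:blocks} it suffices to exclude knots. Let $X$
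be nonempty and let $h|X$ have a single block. Restricting a witness of $h$
gives a witness of $h|X$. It starts with some $\add(x)$, which is thus minimal.
If $x$ is unmatched, it is outermost. Otherwise the stack is empty after
$\rem(x)$. By the cut property, a later operation could not reach $\add(x)$, so
there is no later operation. Thus $\rem(x)$ is maximal, all values of $X$ are
matched, and $x$ is outermost.

$(\Leftarrow)$ Each block of $h$ is a single empty remove or has the form $h|X$.
By Lemma~\ref{lem:blocks} it suffices to show that every $h|X$ is consistent. We
use induction on $|X|$, the case $X=\emptyset$ being trivial.

If $h|X$ has several blocks, they have the form $h|Y$ with $Y\subsetneq X$, and
we apply the induction hypothesis and Lemma~\ref{lem:blocks}. Otherwise, as $X$
is not a knot, there is an outermost value $x$. Let $u$ be a witness of
$h|(X\setminus\{x\})$. It contains no empty remove. If $x$ is unmatched, then
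$\add(x)\,u$ is a witness of $h|X$. If $x$ is matched, then so are all values of
$u$, and $\add(x)\,u\,\rem(x)$ is a witness. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:test}]
Check that the history is proper and that no empty remove lies on a cycle. For
$\Queue$, a heavy cycle exists exactly when some cycle has positive weight under
the weights in the proof of Lemma~\ref{lem:queue}, which the Bellman--Ford
algorithm detects. For $\Stack$, follow the induction in the proof of
Lemma~\ref{lem:stack}. Each step splits a set of values or deletes a value, so
linearly many steps produce a witness or a knot. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:trap}]
(a) Let $u_1\,\add(x)\,u_2$ be a witness, with $x$ unmatched. Since $x$ stays on
the stack, every matched value added in $u_1$ is removed in $u_1$. So no edge
leads from $u_2$ into $u_1\,\add(x)$. Every edge from $\add(x)$ leads to $u_2$
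or $\top$. Hence every cycle through $\add(x)$ visits $\top$.

(b) Let $X$ be a knot and $g=h|X$. We first show that $X$ contains an unmatched
value. Suppose not. Let $o$ be the operation of $g$ which occurs last in $e$,
and let $h'$ be the history of the prefix of $e$ ending just before $o$. By
assumption $h'$ is consistent, and hence proper. If $o$ were $\add(w)$, then
$h'$ would contain $\rem(w)$ without $\add(w)$. So $o=\rem(w)$ for some $w$. As
$o$ is maximal in $g$ and $w$ is not outermost, $\add(w)$ is not minimal in $g$.

The history $g'=h'|X$ is $g$ without $o$. Its only unmatched value is $w$, so no
other value can be outermost in it. Neither is $w$, since $\add(w)$ is still not
minimal. Moreover, $g'$ has a single block. To see this, replace $o$ by $\top$
in the walks of $G(g)$. An edge into $o$ becomes an order edge into $\top$, the
edge $o\to\top$ is dropped, and the edge $o\to\add(w)$ becomes the backward edge
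$\top\to\add(w)$ of $G(g')$. No other edge leaves $o$. Thus $X$ is a knot of the
consistent history $h'$, contradicting Lemma~\ref{lem:stack}.

So the set $U$ of adds of unmatched values in $g$ is nonempty, and $G(g)$ is
strongly connected, including $\top$. Let $a\in U$. Its value is not outermost,
so $p<a$ for some operation $p$ of $g$. Take a simple path from $\top$ to $p$.
Its second node is some $a'\in U$. Dropping its first edge and appending
$p\to a$ gives a nonempty walk from $a'$ to $a$ that avoids $\top$.

Every element of the finite set $U$ is thus reached from an element of $U$ by
such a walk. Following these walks backwards, we eventually repeat an element.
This gives a trap in $G(g)$, which is a subgraph of $G(h)$. \qed
\end{proof}

\subsection{Proofs of Section~\ref{sec:red}}

\begin{proof}[of Lemma~\ref{lem:sound}]
An execution of $\Abad$ removes a value more often than it adds it, so it is a
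violation. For the other sets, suppose that an accepted execution is consistent.
By Lemma~\ref{lem:rename} it is $r(e)$ for a differentiated consistent $e$,
whose history $h$ is proper. Let $\varphi(x)$ be the integer that $r(x)$ stands
for. The loads of $h$ under $\varphi$ are those of $r(e)$, so
Lemma~\ref{lem:flow}(b) gives a circulation of $G(h)$.

If $r(e)\in\Aempty$, the thread edge of some empty remove has positive flow. It
lies on a cycle, contradicting Lemma~\ref{lem:blocks}.

If $\Spec=\Queue$ and $r(e)\in\Aheavy$, the total flow is $\#\rem(1)$ on forward
edges and $\#\add(-1)$ on backward edges. Some order edge has positive flow,
because an operation $\rem(1)$ exists and has load $1$. Write the circulation as
a sum of simple cycles, and discard those without order edges. Each discarded
cycle has one forward and one backward edge. At least one cycle remains, and
together the remaining cycles have at least as many forward as backward edges.
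One of them is heavy, contradicting Lemma~\ref{lem:queue}.

If $\Spec=\Stack$ and $r(e)\in\Atrap$, then, as $h$ is proper, the inequality
$\#\rem(-1)\ge\#\add(-1)$ forces all added values with $\varphi(x)=-1$ to be
matched. So no flow leaves $\top$. Some $\add(x)$ with $r(x)=*$ has positive
flow on its thread edge, and hence lies on a cycle avoiding $\top$. Since
$\#\rem(*)=0$, the value $x$ is unmatched. This contradicts
Lemma~\ref{lem:trap}(a). \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:complete}]
If $h$ is not proper, some value is removed more often than it is added, and it
is added at most once. Rename it to $1$ and all other values to $0$.

Otherwise, take the given cycle and replace its order edges by paths of thread
edges. This keeps its forward and backward edges and introduces no visit to
$\top$. Decompose the result into simple cycles of $G_0(h)$. One of them, say
$C$, is of the same kind as the given cycle. This is clear for traps and for
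cycles through an empty remove. For heavy cycles, it follows by discarding the
cycles without order edges, as in the previous proof.

In all three cases $C$ contains an order edge. Being simple, it cannot contain
both the forward and the backward edge of one value. View $C$ as a circulation
with flows $0$ and $1$, and let $\varphi$ be given by Lemma~\ref{lem:flow}(a).
Then $\varphi(x)$ is $1$ if $C$ uses the forward edge of $x$, is $-1$ if $C$
uses its backward edge, and is $0$ otherwise. The renamed execution $\varphi(e)$
is balanced, and the operations whose thread edge is on $C$ have load $1$.

If $C$ passes through an empty remove, it leaves it by its thread edge. So
$\varphi(e)\in\Aempty$.

If $C$ is heavy, then $\#\rem(1)$ and $\#\add(-1)$ are its numbers of forward
and backward edges, so $\#\rem(1)\ge\#\add(-1)$. They are not both zero, since
order edges alone form no cycle. So $\varphi(e)\in\Aheavy$.

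If $C$ is a trap through $\add(w)$ with $w$ unmatched, it uses no edge from
$\top$. So all values with $\varphi(x)=-1$ are matched, and $\varphi(w)=0$. The
cycle leaves $\add(w)$ by its thread edge, so this operation has load $1$.
Renaming $w$ to $*$ and every other $x$ to $\varphi(x)$ gives an execution of
$\Atrap$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:red}]
If $\I$ is sequentially consistent, the intersection is empty by
Lemma~\ref{lem:sound}. Otherwise take a shortest violation in $\I$. It is a
renaming of a differentiated $e\in\I$ of the same length, which is a violation
by Lemma~\ref{lem:rename}. Let $h$ be the history of $e$, and suppose that $h$
is proper and that no empty remove lies on a cycle. For $\Queue$,
Lemma~\ref{lem:queue} gives a heavy cycle. For $\Stack$, Lemma~\ref{lem:stack}
gives a knot. The strict prefixes of $e$ are then in $\I$, and consistent by
minimality, so Lemma~\ref{lem:trap}(b) gives a trap.

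In every case, Lemma~\ref{lem:complete} gives a renaming of $e$ in $\A_\Spec$.
It belongs to $\I$ by data independence. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:knot}]
By Lemmas~\ref{lem:rename}, \ref{lem:stack}, \ref{lem:sound},
and~\ref{lem:complete}, it suffices to prove two claims. In both we use that
erasing operations of effect $0$ does not change the loads of the others.

\medskip\noindent
\emph{1) Every execution of $\Aknot$ is a violation.} Otherwise, write it as
$r(e)$ with $e$ differentiated and consistent. Let $h$ be the history of $e$,
and let $\varphi(x)$ be the integer that $r(x)$ stands for. The set $X$ of added
values with $\varphi(x)\ne0$ is nonempty by (K1). Let $g=h|X$. By
Lemma~\ref{lem:flow}(b) applied to $g$, each operation of $g$ with positive load
is in the same component of $G(g)$ as its successor $\nxt(o)$ in $g$. Let $h|Y$
be any block of $g$. We show that no $y\in Y$ is outermost in it.

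Suppose that $r(y)$ is unmarked. Then the load of the thread just before
$\add(y)$ is positive. This holds by (K2) if $\varphi(y)<0$, and because the
load of $\add(y)$ is nonnegative if $\varphi(y)>0$. So $\add(y)$ has a
predecessor in $g$ with positive load. That predecessor is in the same block,
and $\add(y)$ is not minimal in $h|Y$.

Suppose that $r(y)$ is marked. Then $y$ is matched, by (K4) and since $h$ is
proper. By (K3), the successor of $\rem(y)$ in $g$ is in the same component. If
it is an operation, then $\rem(y)$ is not maximal in $h|Y$. If it is $\top$,
then the component contains an edge leaving $\top$, so $Y$ contains an unmatched
value. In neither case is $y$ outermost.

Thus $Y$ is a knot, contradicting Lemma~\ref{lem:stack}.

\medskip\noindent
\emph{2) If $e$ has at most $k$ threads and its history $h$ is proper and has a
knot $X$, then $e$ has a renaming in $\Aknot$.} Let $g=h|X$, and let $\nxt$
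refer to $g$. Let $K$ be the component of $G_0(g)$ which contains all operations
of $g$. It contains $\top$ exactly when $X$ has an unmatched value.

For each thread of $g$, walk along its thread edges from its first operation to
its last, and on to $\top$ if $\top\in K$. Return to the first operation by a
simple path of $G_0(g)$, possibly empty. The sum of these at most $k$ closed
walks is a circulation. It carries at most $k$ on forward and backward edges, at
most $k+1$ on thread edges, and at least $1$ on the thread edge of every $o$
with $\nxt(o)\in K$. Such an $o$ exists, since otherwise all values would be
matched and all operations incomparable, making every value outermost.

Let $\varphi$ be given by Lemma~\ref{lem:flow}(a), with $\varphi(x)=0$ outside
$X$. Rename each $x$ to $\varphi(x)$, using the marked copy when $\varphi(x)<0$
and $\add(x)$ is minimal in $g$. Then (K1) holds. So does (K2), since an add
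which is not minimal in $g$ is $\nxt(o)$ for some $o$.

A marked value $x$ has a minimal add but is not outermost. Hence $x$ is matched,
and either $\rem(x)$ is not maximal or $X$ has an unmatched value. In both cases
$\nxt(\rem(x))\in K$, which gives (K3). Each thread adds at most one marked
value, and all of these are matched, which gives (K4). \qed
\end{proof}

\subsection{Upper Bounds of Theorem~\ref{thm:complexity}}

Every value stored in a variable is $\bot$ or the argument of an add. When
intersecting a program with an observer, we may therefore restrict the data
variables to $\bot$ and the values the observer reads. We treat separately each
of the three sets that make up the observer.

\paragraph{Unboundedly many threads.}
We use Theorem~\ref{thm:red}. A \emph{thread state} consists of the values of
the local variables and the load bit. We build a VASS whose control state holds
the shared variables and the global bits of the observer. For each thread state,
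a counter holds the number of threads in that state. The counter of the initial
thread state may be incremented freely, and a command moves one unit from one
counter to another.

Two more counters $c_+$ and $c_-$ count the left and right sides of the last
inequality in $\Aheavy$ or $\Atrap$. They are unused for $\Abad$ and $\Aempty$.
When the global bits show that the other conditions of the observer hold, the
VASS may enter a final phase. There it can repeatedly decrement the counter of
an idle thread state, or $c_+$ alone, or $c_+$ together with $c_-$. All counters
can be emptied exactly when all threads are idle and $c_+\ge c_-$. This is an
exponential-time reduction to VASS reachability, so the problem is in Ackermann.

\paragraph{At most $k$ threads.}
We use Theorem~\ref{thm:red} for $\Queue$ and Theorem~\ref{thm:knot} for
$\Stack$. Leaving out the counter, the product of the program and the observer
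is a finite graph whose nodes have polynomial-size descriptions. The counter
updates label its edges with weights in $\{-1,0,1\}$. We ask for a walk of
nonnegative weight from an initial to an accepting node.

Such a walk exists if and only if there is a simple one, or there is a simple
cycle of positive weight which is reachable from an initial node and reaches an
accepting node. Indeed, a positive cycle can be repeated, and other cycles can
be deleted. It thus suffices to guess walks no longer than the number of nodes.
This can be done edge by edge in polynomial space, with lengths and weights
written in binary.

\subsection{Lower Bounds of Theorem~\ref{thm:complexity}}

For (a), reachability of a Boolean valuation by one thread running guarded
commands is PSPACE-hard. Let one elected thread run such commands and, on
reaching the target, record an add followed by an empty remove. There is a
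violation exactly when the target is reachable.

For (b), we are given a VASS with states $q_0$ and $q_f$. We construct
prefix-closed programs which have a violation exactly when $(q_f,\mathbf{0})$ is
reachable from $(q_0,\mathbf{0})$. Shared Boolean variables hold the VASS state
and a program counter, which makes the steps described below happen one after
another. The value of a counter $c$ is the number of threads that are
\emph{$c$-tokens}. An increment of $c$ turns a thread into a $c$-token. A
decrement starts with a step of a $c$-token, which then stops forever. So the
programs simulate exactly the runs of the VASS. By data independence and
Lemma~\ref{lem:rename}, we only need to consider differentiated executions.

\paragraph{Queues.}
Tokens record no operations. Two elected threads $p$ and $q$ record all of them,
keeping the values they need in shared variables.
\begin{itemize}
\item Initially, $p$ performs $\add(y_0)\,\add(x_0)\,\add(y_1)\,\rem(y_0)$, and
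  then $q$ performs $\rem(x_0)$.
\item After each increment, $p$ performs $\add(y_{i+1})\,\rem(y_i)$, where $y_i$
  is the last value it added.
\item After each decrement, $q$ performs $\add(x_j)\,\rem(x_j)$ for the next
  index $j$.
\item In state $q_f$, the program may \emph{finish}: $q$ performs one more such
  pair, and all threads stop.
\end{itemize}
After any of these steps, the history has the form
\begin{align*}
p:\quad&\add(y_0)\,\add(x_0)\ \add(y_1)\,\rem(y_0)\ \cdots\
        \add(y_m)\,\rem(y_{m-1})\\
q:\quad&\rem(x_0)\ \add(x_1)\,\rem(x_1)\ \cdots\ \add(x_n)\,\rem(x_n).
\end{align*}
Here $m$ is the number of increments plus one, and $n$ is the number of
decrements, plus one if the program has finished. Hence $n\le m$, with equality
exactly when the program has finished with all counters zero.

If $n=m$, the following cycle has $n+1$ forward and $m+1$ backward edges, so it
is heavy:
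\begin{align*}
\add(y_0)&\to\add(x_0)\to\rem(x_0)\to\add(x_1)\to\cdots\to\rem(x_n)\to\top\\
 &\to\add(y_m)\to\rem(y_{m-1})\to\add(y_{m-1})\to\cdots\to\rem(y_0)\to\add(y_0).
\end{align*}
If $n<m$, take the sequence $\add(y_0)\,\add(x_0)\,u_1\cdots u_m$, where
\[
  u_i=\add(y_i)\,\rem(y_{i-1})\,\rem(x_{i-1})\,\add(x_i),
\]
and omit the events on $x_j$ for $j>n$. It contains all operations and respects
both threads. Values are added and removed in the order $y_0,x_0,y_1,x_1,\dots$,
and only the last value $y_m$ remains. So it is a witness.

An execution which ends inside the initial step is itself in $\Queue$. One which
ends inside a later step has a history with $n<m$ and at most one more add,
which can be appended to the witness. So there is a violation exactly when
$(q_f,\mathbf{0})$ is reachable.

\paragraph{Stacks.}
At each time one thread is the \emph{leader}.
\begin{itemize}
\item Initially, a thread $t_0$ becomes the leader, performs $\add(a_0)$, and
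  saves $a_0$ in a shared variable.
\item To increment $c$ when the leader is $t_{i-1}$, a new thread $t_i$ performs
  $\add(a_i)$ and becomes the leader. Thread $t_{i-1}$ copies $a_i$ to a local
  variable, through a shared one, and becomes a $c$-token.
\item To decrement $c$, some $c$-token $t_{i-1}$ performs $\rem(a_i)$ and stops.
\item In state $q_f$, the program may finish: the leader performs
  $\add(w)\,\rem(a_0)$, and all threads stop.
\end{itemize}
Consider a nonempty execution, and let $a_m$ be the last of the values $a_i$
that it adds. Let $v_i=\add(a_i)\,\rem(a_i)$ if $a_i$ is matched, and
$v_i=\add(a_i)$ otherwise. Any concatenation of these sequences and $\add(w)$ is
in $\Stack$. There are three cases.

If $a_0$ is unmatched, then $v_0\cdots v_m$, followed by $\add(w)$ if it occurs,
respects all threads and is a witness.

If $a_0$ is matched and some $a_i$ with $i\ge1$ is not, then $t_{i-1}$ has
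performed only $\add(a_{i-1})$. So
$v_i\cdots v_m\,\add(w)\,v_0\cdots v_{i-1}$ respects all threads and is a
witness.

If all $a_i$ are matched, the history has the trap
\[
  \add(a_0)\to\rem(a_1)\to\add(a_1)\to\cdots\to\add(a_m)\to\add(w)\to\rem(a_0)
  \to\add(a_0),
\]
and the execution is a violation by Lemma~\ref{lem:trap}(a). This case occurs
exactly when the program has finished and no token is left, that is, when the
simulated run ends in $(q_f,\mathbf{0})$. This completes the proof of
Theorem~\ref{thm:complexity}. \qed

\end{document}
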